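# Metric and Symplectic Structure of the Moduli Space of Non-Abelian Vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moduli space $\mathcal M_{N,k}$ of $k$ vortices in $U(N)$ gauge theory with $N$ fundamental Higgs fields is biholomorphic, but in general not isometric, to the Hanany–Tong Kähler quotient. We prove, for all $N$ and $k$, that the ratio of the physical metric to the quotient metric lies between $1/(12k)$ and $10k$ at every point and in every direction. Both bounds have the optimal order in $k$ for every $N\ge2$. We also prove that the two spaces are isomorphic as symplectic manifolds, by a map commuting with flavor symmetry, rotations and translations. The proofs rest on an explicit two-sided bound for the solution of the master equation.

## Introduction

Non-Abelian vortices carry internal orientations as well as positions [1,2]. They model confining flux tubes and cosmic strings, and they are the instantons of two-dimensional gauge theories. Their slow motion, bound states and statistical weight are governed by the Kähler metric that the kinetic energy induces on the moduli space. Hanany and Tong [1] proposed from D-branes that this space is a finite-dimensional Kähler quotient. Eto, Isozumi, Nitta, Ohashi and Sakai [3] determined it as a complex manifold, assuming unique solvability of their master equation, and matched it with the quotient for $N=k=2$. The matching was later extended to all $N$ and $k$ [4,5]. The assumption is a theorem of Taubes for $N=1$ [6] and of Venugopalan and Woodward in general [7]. The complex structure is therefore settled.

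Much less is known about the metric. For instantons the ADHM quotient gives the physical metric exactly [8], but for vortices the two differ already at $N=1$, $k=2$ [1]. The physical metric has been expressed through local data of the unknown solution [9–11], evaluated for well-separated vortices [11,12], and studied near two coincident vortices [13]. It is known to be complete for $N=1$; a recent proof is in [14]. The quotient is nevertheless used in place of the true moduli space, for partition functions [5] and as a phase space [15], in the expectation that the difference is a harmless deformation [1]. To our knowledge no global comparison has been proved. In this Letter we determine the physical metric on the whole moduli space up to explicit factors independent of $N$, Eq. (21), and we determine its symplectic structure exactly, Eq. (29).

## Vortex equations and matrix data

The model is that of Ref. [3],
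$$
\mathcal L={\rm Tr}\Big[-\frac1{2g^2}F_{\mu\nu}F^{\mu\nu}+\mathcal D_\mu H(\mathcal D^\mu H)^\dagger-\frac{g^2}4(HH^\dagger-c)^2\Big],
$$
with $H$ an $N\times N$ matrix and $\mathcal D_\mu=\partial_\mu+iW_\mu$. We rescale so that $c=1$ and $g^2=4$. In the original units every moduli metric below acquires a factor $4/g^2$. We write $z=x^1+ix^2$, $\partial=\partial_z$, $\int=\int d^2x$ and $|M|^2={\rm Tr}\,MM^\dagger$. Inequalities between Hermitian matrices are inequalities of quadratic forms.

The vortex equations are $\mathcal D_{\bar z}H=0$ and $F_{12}=2(HH^\dagger-1)$. The first is solved by $H=S^{-1}H_0(z)$ and $iW_{\bar z}=S^{-1}\bar\partial S$. Here the moduli matrix $H_0$ is polynomial with $\deg\det H_0=k$. For $\Omega=SS^\dagger$ the second equation becomes the master equation
$$
\mathcal E(\Omega)\equiv\Omega-\partial\bar\partial\Omega+\partial\Omega\,\Omega^{-1}\bar\partial\Omega=H_0H_0^\dagger .\tag{1}
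$$

We use two known results. First, every $H_0$ admits a smooth finite-energy solution with $HH^\dagger\to1$ at infinity [6,7]. The moduli space $\mathcal M_{N,k}$ is the set of $H_0$ modulo left multiplication by invertible polynomial matrices, with the holomorphic coordinate patches of [3].

Second [4,5], let $Z$ be a $k\times k$ matrix and $\psi$ an $N\times k$ matrix, and put
$$
X=z-Z,\qquad \alpha=\begin{pmatrix}X\\-\psi\end{pmatrix}.
$$
Then $\mathcal M_{N,k}$ is biholomorphic to the space of pairs $(Z,\psi)$ with $\alpha$ injective for all $z$, modulo $GL(k,\mathbf C)$. The correspondence is characterized by
$$
H_0\psi=JX\tag{2}
$$
with a polynomial matrix $J(z)$. The matrix $\Pi=(J,H_0)$ has rank $N$ for all $z$, and $\det H_0\propto\det X$. Each $GL(k,\mathbf C)$ orbit contains exactly one $U(k)$ orbit of solutions of
$$
[Z^\dagger,Z]+\psi^\dagger\psi=1 .\tag{3}
$$

At a solution of (3), the quotient metric of a tangent vector $v=(\dot Z,\dot\psi)$ is
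$$
\|v\|_Q^2=\pi\min_{\epsilon\in\mathfrak{gl}(k,\mathbf C)}\big(|\dot Z+[\epsilon,Z]|^2+|\dot\psi-\psi\epsilon|^2\big).\tag{4}
$$
In the original units this is the Hanany–Tong metric with Fayet–Iliopoulos parameter $4\pi/g^2$, the value known from a single vortex [16].

Let $m$ be the largest eigenvalue of $\psi^\dagger\psi$. The trace of (3) gives $1\le m\le k$. Equation (3) also says that $\alpha^\dagger\alpha=1+XX^\dagger$. We define
$$
f=(1+XX^\dagger)^{-1},\quad \tilde f=(1+X^\dagger X)^{-1},\quad \hat\Omega=\Pi\Pi^\dagger,\quad \Pi^+=\Pi^\dagger\hat\Omega^{-1}.
$$
Since $\ker\Pi={\rm im}\,\alpha$, these satisfy
$$
\Pi^+\Pi+\alpha f\alpha^\dagger=1,\qquad fX=X\tilde f,\qquad \bar\partial f=-fXf .\tag{5}
$$

## Bounds on the solutions

The matrix $\hat\Omega=H_0H_0^\dagger+JJ^\dagger$ is an ansatz of ADHM type. A related construction solves a vortex equation on the hyperbolic plane exactly [17]. On the flat plane $\hat\Omega$ is not a solution, but its error has a definite sign and a bounded size.

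Differentiating $\Pi\alpha=0$ gives $(\partial\Pi)\alpha=-J$. Hence
$$
\hat\Omega-\mathcal E(\hat\Omega)=\partial\Pi\,(1-\Pi^+\Pi)\,(\partial\Pi)^\dagger=JfJ^\dagger .
$$
With $1-f=X\tilde fX^\dagger$ and (2) we get $\mathcal E(\hat\Omega)=H_0(1+\psi\tilde f\psi^\dagger)H_0^\dagger$, and so
$$
H_0H_0^\dagger\le\mathcal E(\hat\Omega)\le(1+m)H_0H_0^\dagger .\tag{6}
$$

To exploit (6) we need a comparison principle.

*Let $\Omega_+>0$ be smooth with $\mathcal E(\Omega_+)\ge H_0H_0^\dagger$. Let $\Omega_-$ be either a smooth positive matrix with $\mathcal E(\Omega_-)\le H_0H_0^\dagger$, or $H_0H_0^\dagger$ itself. If the largest eigenvalue $\theta$ of $\Omega_+^{-1}\Omega_-$ has $\limsup_{z\to\infty}\theta\le1$, then $\Omega_-\le\Omega_+$ everywhere.*

For the proof, take a holomorphic row vector $\eta(z)$. Every smooth positive matrix $\Omega'$ obeys
$$
\partial\bar\partial(\eta\Omega'\eta^\dagger)=\eta\big(\Omega'-\mathcal E(\Omega')\big)\eta^\dagger+\big|\partial(\eta\Omega')\,\Omega'^{-1/2}\big|^2 .\tag{7}
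$$
Thus $\partial\bar\partial(\eta\Omega_-\eta^\dagger)\ge\eta(\Omega_--H_0H_0^\dagger)\eta^\dagger$. This also holds for $\Omega_-=H_0H_0^\dagger$, because $|\eta H_0|^2$ is subharmonic.

Suppose that $e^{\delta|z-z_0|^2}\theta$, with $\delta\ge0$, has a local maximum $\lambda$ at a point $z_1$ where $\theta>1$. The matrix $\Omega'=\lambda e^{-\delta|z-z_0|^2}\Omega_+$ dominates $\Omega_-$ near $z_1$. At $z_1$ it satisfies $\mathcal E(\Omega')\ge\theta H_0H_0^\dagger+\delta\,\Omega'$. Choose $\eta(z_1)\ne0$ annihilating $\Omega'-\Omega_-$, and choose $\partial\eta(z_1)$ so that the last term of (7) vanishes. At $z_1$ we then have
$$
0\le\partial\bar\partial\big[\eta(\Omega'-\Omega_-)\eta^\dagger\big]\le-(\theta-1)|\eta H_0|^2-\delta\,\eta\Omega'\eta^\dagger .\tag{8}
$$
If $\sup\theta>1$, the supremum is attained at some $z_0$. By (8) with $\delta=0$, all such points are zeros of $\det H_0$, so the maximum at $z_0$ is strict. A local maximum therefore persists near $z_0$ for small $\delta>0$. This contradicts (8) and proves the principle. In particular the solution of (1) is unique.

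Both $H_0^{-1}\Omega H_0^{\dagger-1}$ and $H_0^{-1}\hat\Omega H_0^{\dagger-1}=1+\psi(X^\dagger X)^{-1}\psi^\dagger$ tend to $1$ at infinity. Also $\mathcal E$ is homogeneous of degree one. By (6), every vortex solution therefore satisfies, on the whole plane,
$$
\frac{\hat\Omega}{1+m}\le\Omega\le\hat\Omega,\qquad H_0H_0^\dagger\le\Omega .\tag{9}
$$
In gauge invariant form the first pair of inequalities reads
$$
1-\psi f\psi^\dagger\le H^\dagger H\le(1+m)(1-\psi f\psi^\dagger).
$$

## The metric of the moduli space

A variation of $H_0$ and $S$, with $\xi=-\dot SS^{-1}$, changes the fields by
$$
i\dot W_{\bar z}=-S^{-1}(\bar\partial\xi)S,\qquad \dot H=S^{-1}\phi,\qquad \phi\equiv\dot H_0+\xi H_0 .
$$
Its kinetic energy is
$$
\mathcal T(\xi)=\int\big(|S^{-1}(\bar\partial\xi)S|^2+|S^{-1}\phi|^2\big).\tag{10}
$$
We denote by $L^2_j$ the Sobolev space with $j$ covariant derivatives in $L^2$. We call $\xi$ *admissible* if it is locally in $L^2_1$ and $\mathcal T(\xi)<\infty$. An example is any smooth $\xi$ equal to $-\dot H_0H_0^{-1}$ outside a disc.

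If $\zeta$ is the difference of two admissible $\xi$, then $S^{-1}\zeta S$ is square integrable, because $HH^\dagger\to1$. Cutting off at large radius shows that the variation generated by $\zeta$ is an $L^2$ limit of variations generated by compactly supported matrices. This justifies the integrations by parts in $\zeta$ below.

The physical metric is obtained by differentiating a family of solutions and imposing the Gauss law. We recall the standard argument that it is smooth and Kähler, with the details needed on the plane. Let $H_0(z,t)$ be a local holomorphic family, and let $S$ belong to $t=0$. Take a smooth function $\kappa$ equal to $0$ on a large disc containing the vortices and to $1$ outside a larger disc. For small $t$ and Hermitian $s\in L^2_2$, put
$$
S_t^{-1}=e^{s}S^{-1}\big[1-\kappa+\kappa H_0(z,0)H_0(z,t)^{-1}\big].
$$
At $s=0$ the fields depend on $t$ only within a compact set. Since $L^2_2\subset L^\infty$ and $L^2_1\subset L^4$, the second vortex equation defines a smooth map of $(t,s)$ into $L^2$.

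The derivative of this map in $s$ at the origin is proportional to
$$
-\tfrac12\mathcal D_i\mathcal D_i\,s+\{HH^\dagger,s\}.
$$
This operator is coercive on $L^2_1$, by the Kato and Poincaré inequalities and $HH^\dagger\to1$. As $F_{12}$ is bounded, it is an isomorphism $L^2_2\to L^2$. The implicit function theorem now gives solutions that depend smoothly on $t$ and have square integrable $t$-derivatives. By uniqueness they are the vortices belonging to $H_0(z,t)$.

The linearized second equation says that a variation is orthogonal, in the real $L^2$ product, to those generated by Hermitian $S^{-1}\zeta S$. The Gauss law says the same for anti-Hermitian $S^{-1}\zeta S$, and it is imposed by inverting the same operator. The physical metric is therefore the Hermitian form
$$
\|v\|^2=\min_{\xi\ \rm admissible}\mathcal T(\xi).\tag{11}
$$
The first orthogonality also shows that gauge directions do not contribute to $\omega={\rm Im}\langle\cdot,\cdot\rangle$. Hence $\omega$ is the pullback of a constant two-form on field space, and it is smooth and closed.

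## Comparison with the quotient metric

Both directions of the comparison use the following inequality, valid for every solution of (3):
$$
A\equiv\int f^2\le2\pi\,\mathbf 1_k .\tag{12}
$$
To prove it, put $C=[X,f]$ and
$$
\Delta(M)=\tfrac12\{XX^\dagger+X^\dagger X,M\}-XMX^\dagger-X^\dagger MX .
$$
This equals $\frac12([X,[X^\dagger,M]]+[X^\dagger,[X,M]])$, so $X$ may be replaced by $Z$ and $\Delta$ does not depend on $z$. We have the identity
$$
\bar\partial\{f,X^\dagger\}+\partial\{f,X\}=\{C,C^\dagger\}+f\psi^\dagger\psi f+2f^2+\tfrac12\{\psi^\dagger\psi,f^2\}+\Delta(f^2).\tag{13}
$$
Indeed both sides equal $4f-\{fXf,X^\dagger\}-\{fX^\dagger f,X\}$. On the right one uses $XX^\dagger+X^\dagger X=2f^{-1}-1-\psi^\dagger\psi$.

The left side of (13) integrates to $4\pi$, since $fX^\dagger$ and $X^\dagger f$ behave as $1/z$ at infinity. The first two terms on the right are nonnegative, so
$$
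2A+\tfrac12\{\psi^\dagger\psi,A\}+\Delta(A)\le4\pi .
$$
Evaluate this on a unit eigenvector $e$ for the largest eigenvalue $\lambda$ of $A$. The second term gives $\lambda|\psi e|^2\ge0$. The third gives
$$
e^\dagger Z(\lambda-A)Z^\dagger e+e^\dagger Z^\dagger(\lambda-A)Ze\ge0 .
$$
Thus $\lambda\le2\pi$, which is (12). For any constant matrix $M$ it follows that $\int|Mf|^2\le2\pi|M|^2$, and likewise for $fM$.

We also need four bounds on operator norms:
$$
\|S^{-1}H_0\|_{\rm op}\le1,\quad \|\Pi^+S\|_{\rm op}\le1,\quad \|S^{-1}\Pi\|^2_{\rm op}\le2m,\quad \|S^{-1}Jf^{-1/2}\|^2_{\rm op}\le2m .\tag{14}
$$
The first three follow directly from (9) and $m\ge1$. The last follows from
$$
Jf^{-1}J^\dagger=JJ^\dagger+H_0\psi\psi^\dagger H_0^\dagger\le\hat\Omega+(m-1)H_0H_0^\dagger\le2m\,\Omega .
$$

Now represent $v$ by the pair that attains the minimum in (4), and write $u=\binom{\dot Z}{\dot\psi}$, so that $\|v\|_Q^2=\pi|u|^2$. Minimality means $[Z,\dot Z^\dagger]=\dot\psi^\dagger\psi$, or equivalently
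$$
u^\dagger\alpha=X\dot Z^\dagger .\tag{15}
$$

We begin with the upper bound, for which we try $\xi=-\dot\Pi\,\Pi^+$ in (11). Varying $\Pi\alpha=0$ gives $\dot\Pi\alpha=\Pi u$. By (5) this yields $\dot\Pi+\xi\Pi=\Pi uf\alpha^\dagger$. The last $N$ columns of this equation give $\phi$. Applying $\bar\partial$ to it and using $\alpha^\dagger\Pi^+=0$ gives $\bar\partial\xi$. With $\iota=\partial\alpha=\binom{\mathbf 1_k}{0}$, the results are
$$
\phi=-\Pi uf\psi^\dagger,\qquad \bar\partial\xi=\Pi uf\iota^\dagger\Pi^+ .\tag{16}
$$
By (12) and (14), the first term of (10) is at most $4\pi m|u|^2$. For the second term we split $\Pi u=J\dot Z+H_0\dot\psi$ and use $\psi f\psi^\dagger\le1$ to get
$$
|S^{-1}\phi|\le\sqrt{2m}\,|f^{1/2}\dot Zf^{1/2}|+\sqrt m\,|\dot\psi f| .
$$
Here $|f^{1/2}\dot Zf^{1/2}|^2\le|f\dot Z|\,|\dot Zf|$. Hence
$$
\int|S^{-1}\phi|^2\le2\pi m\big(\sqrt2\,|\dot Z|+|\dot\psi|\big)^2\le6\pi m|u|^2,
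$$
and altogether $\|v\|^2\le10\pi m|u|^2$.

For the lower bound we construct a linear functional that takes the same value on every admissible $\xi$. Modeled on the ADHM zero modes of instantons [8], we define
$$
b=Jfu^\dagger\Pi^+,\qquad \chi=-\psi\tilde f\,\big(fu^\dagger+\dot Z^\dagger f\iota^\dagger\big)\Pi^+ .
$$
Differentiating $\Pi\Pi^+=1$ and $\alpha^\dagger\Pi^+=0$ gives $\bar\partial\Pi^+=-\alpha f\iota^\dagger\Pi^+$. Together with (15) and $JfX=H_0\psi\tilde f$, this shows
$$
\bar\partial b=H_0\chi .\tag{17}
$$
From (12), (14) and $\|\psi\tilde f\|_{\rm op}^2\le m$ we also have
$$
\int\big(|S^{-1}bS|^2+|\chi S|^2\big)\le4\pi m|u|^2+8\pi m|u|^2=12\pi m|u|^2.\tag{18}
$$
Consider
$$
I=\int{\rm Tr}\big[(\bar\partial\xi)\,b+\phi\chi\big].\tag{19}
$$
By (17), replacing $\xi$ by $\xi+\zeta$ changes the integrand by $\bar\partial\,{\rm Tr}(\zeta b)$. So $I$ is independent of the admissible $\xi$, and we evaluate it on (16).

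Away from the vortex positions the integrand of (19) is $\bar\partial\,{\rm Tr}(\phi H_0^{-1}b)$. We have
$$
{\rm Tr}(\phi H_0^{-1}b)=-{\rm Tr}\big(f\psi^\dagger\psi X^{-1}f\,\Gamma\big),\qquad \Gamma\equiv u^\dagger\Pi^+\Pi u=u^\dagger u-X\dot Z^\dagger f\dot ZX^\dagger .
$$
This trace is $O(|z|^{-5})$ at infinity, since $\Gamma$ is bounded. Using $f\psi^\dagger\psi X^{-1}f=X^{-1}-(1+f)X^\dagger f$, we rewrite it as
$$
\Lambda-{\rm Tr}(X^{-1}u^\dagger u),\qquad \Lambda={\rm Tr}\big[\dot Z^\dagger f\dot ZX^\dagger+(1+f)X^\dagger f\,\Gamma\big].\tag{20}
$$
The subtracted term is meromorphic and $\Lambda$ is smooth on the whole plane. By continuity the integrand of (19) equals $\bar\partial\Lambda$ everywhere. The decay of the trace gives $\Lambda=|u|^2/z+O(|z|^{-2})$, so $I=\pi|u|^2$.

The Cauchy–Schwarz inequality and (18) now give $\pi^2|u|^4\le12\pi m|u|^2\,\mathcal T(\xi)$ for every admissible $\xi$. We have arrived at our first main result.

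*For all $N$ and $k$, at every point of $\mathcal M_{N,k}$ and for every tangent vector $v$,*
$$
\boxed{\ \frac1{12m}\,\|v\|_Q^2\le\|v\|^2\le10m\,\|v\|_Q^2,\qquad 1\le m\le k.\ }\tag{21}
$$

No assumption has been made on the separations or orientations of the vortices.

## Optimality of the bounds

We now show that for $N\ge2$ the growth with $k$ in (21) cannot be reduced on either side. It suffices to treat $N=2$, because adding a unit block to $H_0$ changes neither norm. When $H_0$ is diagonal, so is $\Omega$, and (10) splits into a sum over the entries of $\xi$.

Let $(Z_1,\psi_1)$ solve (3) with $N=1$. Let $P=\det(z-Z_1)$, and let $\Omega_1$ be the corresponding solution of (1). For any polynomial $R$, the families
$$
H_0=\begin{pmatrix}P&0\\tR&1\end{pmatrix},\qquad Z=Z_1,\qquad \psi=\begin{pmatrix}\psi_1\\-t\,\psi_1R(Z_1)\end{pmatrix}
$$
are related by (2). Their tangent vector at $t=0$ obeys (15), so
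$$
\|v\|^2=\min_\xi\int\big(\Omega_1|\bar\partial\xi|^2+|R+\xi P|^2\big),\qquad \|v\|_Q^2=\pi|\psi_1R(Z_1)|^2 .\tag{22}
$$

For the Abelian data we take a quasihole solution of Polychronakos [18], which describes a ring of $n\ge2$ vortices. In an orthonormal basis $e_0,\dots,e_{n-1}$ it is
$$
Z_1e_{j-1}=\sqrt{j+3}\,e_j\ \ (1\le j<n),\qquad Z_1e_{n-1}=\sqrt3\,e_0,\qquad \psi_1=\sqrt n\,e_{n-1}^\dagger .
$$
This solves (3), with $P=z^n-a$ and $a^2=(n+2)!/2$.

We need a bound on $\Omega_1$ near the center of the ring. Put $\rho=|z|^2$ and $\sigma=1-1/n$, and consider
$$
\Omega_+=\frac{48a^2e^{\sigma\rho}}{1+\rho},\qquad \mathcal E(\Omega_+)=\Big[\frac1n+\frac1{(1+\rho)^2}\Big]\Omega_+ .
$$
From $\rho^je^{-\sigma\rho}\le j!\,\sigma^{-j}$, $\sigma\ge\frac12$ and $\sigma^{-n}\le4$ we get $\rho^n(1+\rho)e^{-\sigma\rho}\le12(n+1)!$. Also $(1+\rho)^3e^{-\rho/2}\le24$. These two estimates give $\mathcal E(\Omega_+)\ge2\rho^n+2a^2\ge|P|^2$. The comparison principle then yields $\Omega_1\le\Omega_+$, and in particular
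$$
\Omega_1\le66\,a^2\qquad\text{for }|z|\le1 .\tag{23}
$$

First take $k=n$ and $R=z^{n-2}$ in (22). Then $\|v\|_Q^2=\pi na^2/12$. Choose the continuous $\xi$ for which $R+\xi P$ equals $a\bar z^2$ inside the unit disc and $a/z^2$ outside it. Outside the disc $\xi=-z^{-2}$ is holomorphic. Inside it, $|\bar\partial\xi|^2\le4\rho\,a^2/(a-1)^2\le8\rho$. By (23), $\|v\|^2\le(264+\frac43)\pi a^2$, and hence
$$
\|v\|^2\le\frac{3200}{k}\,\|v\|_Q^2 .\tag{24}
$$

Next take $k=n+1$, and place a vortex of the other flavor at the center of the ring:
$$
H_0=\begin{pmatrix}P&ta\\0&z\end{pmatrix},\qquad Z=\begin{pmatrix}Z_1&0\\0&0\end{pmatrix},\qquad \psi=\begin{pmatrix}\psi_1&t\\0&1\end{pmatrix}.
$$
These families are again related by (2). In (4) let $\epsilon$ have the upper right block $e_{n-1}/\sqrt n$ and no other entries. This gives $\|v\|_Q^2\le3\pi/n$ at $t=0$.

The single vortex has $\Omega_2\ge\frac12$ by (9). With (23) we obtain
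$$
\|v\|^2\ge\frac1{66a^2}\inf_\xi\int_{|z|\le1}\Big(\tfrac12|\bar\partial\xi|^2+|a+z\xi|^2\Big).
$$
For any $\xi$, Stokes' theorem gives $\int_{|z|\le1}[a+z\xi-(1-\rho)\bar\partial\xi]=\pi a$. By the Cauchy–Schwarz inequality the infimum is then at least $3\pi a^2/5$. Thus $\|v\|^2\ge\pi/110$, and
$$
\|v\|^2\ge\frac{k-1}{330}\,\|v\|_Q^2 .\tag{25}
$$
Equations (24) and (25) show that both sides of (21) are attained up to numerical factors.

## Symplectic equivalence with the Kähler quotient

Although the metrics differ, their Kähler forms $\omega$ and $\omega_Q$ turn out to be equivalent. We first separate the center of mass, then compare cohomology classes, and finally construct the map.

Let $v_0$ be the translation $\dot H_0=-\partial H_0$, for which $\dot Z=1$, and take $\xi_0=\partial\Omega\,\Omega^{-1}$. By (1),
$$
\bar\partial\xi_0=1-H_0H_0^\dagger\Omega^{-1},\qquad \phi_0=-\Omega\,\partial(\Omega^{-1}H_0).
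$$
The integrand of $\mathcal T(\xi_0)$ is $|1-HH^\dagger|^2+|\mathcal D_zH|^2$, so $\xi_0$ is admissible by finiteness of the energy. The pointwise Hermitian product of this variation with an arbitrary one is $\bar\partial\,{\rm Tr}(\xi-\phi H_0^\dagger\Omega^{-1})$. Taking $\dot H_0=0$ and $\xi$ of compact support shows that $\xi_0$ is the minimizer in (11). For a general $v$, taking $\xi=-\dot H_0H_0^{-1}$ near infinity gives
$$
\langle v_0,v\rangle=\pi\,{\rm Tr}\,\dot Z=\langle v_0,v\rangle_Q .\tag{26}
$$
Both metrics are translation invariant. They are therefore products on $\mathcal M_{N,k}=\mathbf C\times\mathcal M'$, where $\mathcal M'=\{{\rm Tr}\,Z=0\}$, and they agree on the factor $\mathbf C$.

We turn to the cohomology classes. For $N=1$ the moduli space is $\mathbf C^k$ and there is nothing to prove, so let $N\ge2$. The triangular standard form of [3] divides $\mathcal M_{N,k}$ into affine cells. They are labeled by $(k_1,\dots,k_N)$ with $\sum_r k_r=k$, and have complex codimension $\sum_r(N-r)k_r$. There is one open cell $\mathbf C^{kN}$ and one cell of codimension one. The complement of the open cell thus contains a single irreducible divisor, and its class spans the second real cohomology of $\mathcal M_{N,k}$. It suffices to find one sphere with the same nonzero area in both metrics.

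The $SU(N)$ orbit of $H_0={\rm diag}(P,1,\dots,1)$, with any $P$ of degree $k$, is a holomorphic $\mathbf CP^{N-1}$. Both metrics restrict to multiples of the Fubini–Study metric on it. A tangent vector to the orbit is given by $R=1$ in (22), and has $\|v\|^2_Q=\pi|\psi_1|^2=\pi k$. By (1), $\xi=-\bar P/\Omega_1$ solves the Euler–Lagrange equation $\partial(\Omega_1\bar\partial\xi)=\bar P(1+\xi P)$. For this $\xi$ the integrand in (22) coincides with that of $\mathcal T(\xi_0)$ for the Abelian vortex. Hence $\|v\|^2=\pi k$ by (26). The two metrics agree on the orbit, and so
$$
\omega-\omega_Q=d\beta\quad\text{on }\mathcal M' .\tag{27}
$$
By averaging we make $\beta$ invariant under $SU(N)$ and under the rotations $Z\to e^{i\vartheta}Z$.

We now follow Moser's method [19]. The forms $\omega_\tau=\omega_Q+\tau\,d\beta$ are Kähler for $0\le\tau\le1$. Define invariant vector fields $\nu_\tau$ by $\omega_\tau(\nu_\tau,\cdot)=-\beta$. Their flow pulls $\omega_\tau$ back to $\omega_Q$ for as long as it exists. Since $\mathcal M'$ is noncompact for $k\ge2$, we must exclude escape to infinity.

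Let $Y$ generate the rotations. Its Hamiltonian for $\omega_\tau$ is
$$
\mu_\tau=\frac\pi2|Z|^2+\tau\beta(Y),\qquad \omega_\tau(Y,\cdot)=-d\mu_\tau ,
$$
where $Z$ solves (3). Along a trajectory of $\nu_\tau$,
$$
\frac{d\mu_\tau}{d\tau}=\beta(Y)+\omega_\tau(\nu_\tau,Y)=0 .
$$
Let $D$ generate the dilations $Z\to e^{r}Z$ of the $GL(k,\mathbf C)$ orbits. The complex structure maps $D$ to $Y$, so $d\mu_\tau(D)$ is the squared length of $D$ in the metric of $\omega_\tau$. By (21), the function $\mu_\tau-\mu_0/(12k)$ is nondecreasing along $D$.

Flowing backward along $D$, every point reaches the set where all eigenvalues of $Z$ lie in the closed unit disc. This set is compact. Indeed $|\psi|^2=k$, and in a unitary basis making $Z$ upper triangular the partial traces of (3) give $\sum_{i\le j<l}|Z_{il}|^2\le k$ for each $j$. There is consequently a constant $K$ such that
$$
\mu_\tau\ge\frac{\pi|Z|^2}{24k}-K\qquad\text{on }\mathcal M',\quad 0\le\tau\le1 .\tag{28}
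$$
Since $\mu_\tau$ is conserved, every trajectory of $\nu_\tau$, forward or backward, stays in a compact set. The flow thus exists on the whole interval and ends at an equivariant diffeomorphism of $\mathcal M'$. Extending it by the identity on $\mathbf C$ gives our second main result.

*For all $N$ and $k$ there is a diffeomorphism $\Phi$ from the Hanany–Tong quotient with Fayet–Iliopoulos parameter $4\pi/g^2$ onto the vortex moduli space, commuting with $SU(N)$, rotations and translations, such that*
$$
\boxed{\ \Phi^*\omega=\omega_Q .\ }\tag{29}
$$

Three consequences follow. First, the quotient metric is complete, so by (21) the physical metric is geodesically complete for all $N$ and $k$. Second, the normalizable harmonic forms on a complete manifold represent its reduced $L^2$ cohomology, which depends only on the bi-Lipschitz class of the metric. The numbers of such forms on $\mathcal M'$, which count supersymmetric bound states in the moduli space approximation, therefore agree for the two metrics in each degree. Third, $\Phi$ matches the Liouville measures, and it matches the moment maps up to an additive constant in the angular momentum. Equivariant volumes computed from the quotient are thus exactly those of the physical measure.

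To summarize, the Kähler quotient reproduces the symplectic structure of the vortex moduli space exactly, and its metric up to factors linear in $k$ and independent of $N$. The linear growth is unavoidable for $N\ge2$. We have not determined the optimal growth for $N=1$, and a closed form of the physical metric remains unknown. It would be interesting to describe $\Phi$ explicitly and to extend the bound (9) to semi-local vortices and to unequal $U(1)$ and $SU(N)$ couplings.

## References

[1] A. Hanany and D. Tong, JHEP **07** (2003) 037, hep-th/0306150.

[2] R. Auzzi, S. Bolognesi, J. Evslin, K. Konishi and A. Yung, Nucl. Phys. B **673** (2003) 187.

[3] M. Eto, Y. Isozumi, M. Nitta, K. Ohashi and N. Sakai, Phys. Rev. Lett. **96** (2006) 161601, hep-th/0511088.

[4] M. Eto, Y. Isozumi, M. Nitta, K. Ohashi and N. Sakai, J. Phys. A **39** (2006) R315, hep-th/0602170.

[5] T. Fujimori, M. Nitta and K. Ohashi, arXiv:2311.04508, Secs. 4 and 6 and Appendix C.

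[6] C. H. Taubes, Commun. Math. Phys. **72** (1980) 277.

[7] S. Venugopalan and C. Woodward, "Classification of affine vortices," arXiv:1301.7052, Theorem 1.1 and Example 1.3.

[8] M. F. Atiyah, N. J. Hitchin, V. G. Drinfeld and Yu. I. Manin, Phys. Lett. A **65** (1978) 185; H. Osborn, Ann. Phys. **135** (1981) 373; A. Maciocia, Commun. Math. Phys. **135** (1991) 467.

[9] T. M. Samols, Commun. Math. Phys. **145** (1992) 149.

[10] J. M. Baptista, Nucl. Phys. B **844** (2011) 308, arXiv:1003.1296.

[11] T. Fujimori, G. Marmorini, M. Nitta, K. Ohashi and N. Sakai, arXiv:1002.4580.

[12] N. S. Manton and J. M. Speight, Commun. Math. Phys. **236** (2003) 535.

[13] M. Eto, K. Hashimoto, G. Marmorini, M. Nitta, K. Ohashi and W. Vinci, Phys. Rev. Lett. **98** (2007) 091602.

[14] Y. Li and G. Orriols, arXiv:2612.13682, Sec. 2.3. For $N=1$ this work also establishes the splitting of the center of mass and the properness of the rotational moment map.

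[15] D. Tong and C. Turner, arXiv:1508.00580.

[16] M. Shifman and A. Yung, Phys. Rev. D **70** (2004) 045004.

[17] M. Eto, T. Fujimori, M. Nitta and K. Ohashi, arXiv:1207.5143.

[18] A. P. Polychronakos, JHEP **04** (2001) 011.

[19] J. Moser, Trans. Amer. Math. Soc. **120** (1965) 286.
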